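\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Tilt Stability and Gyroscopic Motion of a Trapped Vortex\\
at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Gross-Pitaevskii Theory of a Straight Vortex}

Experiments on trapped Bose-Einstein condensates have shown that the axis of a
quantized vortex can precess like that of a top, and that squeezing the trap
along the vortex holds it in place~\cite{Halj01}. At zero temperature these
effects are governed by the Gross-Pitaevskii (GP) equation. Measure times in
units of $1/\omega_\perp$ and lengths in units of
$d_\perp=(\hbar/M\omega_\perp)^{1/2}$, and absorb the coupling constant into the
wave function. In a frame rotating with a harmonic trap $V$,
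\begin{equation}
i\partial_t\Psi=\left(-\tfrac12\nabla^2+V+|\Psi|^2
-\vec\Omega\cdot\hat L\right)\Psi,\qquad
\hat L=-i\,\vec x\times\vec\nabla .\label{GP}
\end{equation}
For $N$ atoms with scattering length $a>0$, the interaction strength is
$\N=\int|\Psi|^2=4\pi Na/d_\perp$. In this paper $\N$ is \emph{any} positive
number. All integrals extend over three-dimensional space.

Distances between wave functions are measured in the energy space $\Sigma$, with
norm $\|\Psi\|^2=\int(|\nabla\Psi|^2+|\vec x|^2|\Psi|^2)$. This space embeds
compactly in $L^2$ and $L^4$. Equation~(\ref{GP}) has unique global solutions in
$\Sigma$ that conserve particle number and energy~\cite{Anto12}. The angular
momentum $\vec L=\int\Psi^*\hat L\Psi$ obeys the usual torque law
\begin{equation}
\frac{d\vec L}{dt}=-\int|\Psi|^2\,\vec x\times\vec\nabla V
-\vec\Omega\times\vec L .\label{torque}
\end{equation}

\subsection{Axisymmetric Vortex State}

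Use cylindrical coordinates $(r,\theta,z)$ and let
$V=\frac12(r^2+\lambda^2z^2)$, where $\lambda=\omega_z/\omega_\perp$. The trap is
a disk for $\lambda>1$ and a cigar for $\lambda<1$. The straight vortex
$\psi=f(r,z)e^{i\theta}$ minimizes the energy among functions of this form at
fixed $\N$. Define
\begin{equation}
A_j=-\frac12\left(\partial_r^2+\frac1r\partial_r+\partial_z^2\right)
+\frac{j^2}{2r^2}+V+f^2-\mu ,
\end{equation}
where $\mu$ is the chemical potential, so that $A_1f=0$.

The following properties are standard (compare Ref.~\cite{Seir02}). The energy is
strictly convex in $f^2$, so the minimizer is unique up to a phase, and one can
take $f>0$ for $r>0$. Hence $A_1\ge0$, with kernel spanned by $f$. Uniqueness and
symmetric rearrangement in $z$ show that $f$ is even in $z$, with
$f_z\equiv\partial_zf\le0$ for $z>0$. Uniqueness and compactness show that $\psi$
and $\mu$ depend continuously on $\N$, with $\psi\to0$ and $\mu\to2+\lambda/2$ as
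$\N\to0$. Finally, $\psi$ is smooth and decays rapidly with all its derivatives.
The same is true of the other stationary states constructed below.

Call a wave function \emph{centered} if $\Psi(-\vec x)=-\Psi(\vec x)$. The vortex
$\psi$ is centered, and Eq.~(\ref{GP}) preserves this property in every harmonic
trap. A centered vortex is free to tilt in any direction, bend into an S, and
excite breathing or quadrupole oscillations, but it continues to pass through the
origin.

\subsection{Beyond the Thomas-Fermi Limit}

Fetter and Svidzinsky~\cite{Fett00,Svid00} studied the Thomas-Fermi (TF) limit
$\N\to\infty$ with logarithmic accuracy. They found a single negative-frequency
(``anomalous'') mode for $\lambda\ge1$, which is even in $z$. A second one, odd in
$z$, appears as soon as $\lambda<1$. For nearly spherical traps they obtained
large-amplitude orbits of the vortex axis, governed by rigid-body equations with
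an unstable intermediate axis.

Other studies of the three-dimensional problem have used numerical
solutions~\cite{Garc99,Fede01,Modu03}, expansions for small $\N$~\cite{Linn99}, or
thin-filament models~\cite{Afta02,Ruba16}. The filament energy has been justified
in the limit of a vanishing core~\cite{Jerr07}. Rotational invariance supplies a
zero mode at $\lambda=1$ for any $\N$~\cite{Garc99}, but symmetry alone does not
show that this is the lowest odd mode, nor that its frequency never vanishes
elsewhere. I know of no earlier proof of the disk-cigar criterion at a general
fixed interaction strength.

The following statements are proved below for the full GP equation and every
$\N>0$.
\begin{itemize}
\item The straight vortex is a local energy minimum among centered states
\emph{if and only if} $\lambda\ge1$. It is then nonlinearly stable against
centered perturbations, without any rotation (Sec.~2).

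\item Every cigar has an odd anomalous mode. All such modes satisfy
$|\omega|<(\omega_\perp^2-\omega_z^2)^{1/2}$ (Sec.~3).

\item In a nearly spherical, slowly rotating trap, a centered vortex obeys an Euler
equation, with an error bound that holds for all time. There are exact precessing
solutions at any tilt angle, and a vortex on the intermediate axis is linearly and
nonlinearly unstable (Sec.~4).
\end{itemize}

Two questions are left open. A negative-energy perturbation even in $z$ is shown
always to exist, but I do not prove that a disk has only one such mode. In
addition, the stability statements do not cover perturbations that move the vortex
off center.

\section{Energy of a Tilted Vortex for Any Aspect Ratio}

For $\vec\Omega=0$, the vortex is a stationary point of the conserved functional
\begin{equation}
K[\Psi]=\int\left[\tfrac12|\nabla\Psi|^2+(V-\mu)|\Psi|^2+\tfrac12|\Psi|^4\right].
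\end{equation}
With the real scalar product $(\phi,\chi)={\rm Re}\int\phi^*\chi$, one has
$K[\psi+\phi]=K[\psi]+Q[\phi]+O(\|\phi\|^3)$, where
\begin{equation}
Q[\phi]=(\phi,\HH\phi),\qquad
\HH\phi=\left(-\tfrac12\nabla^2+V+2|\psi|^2-\mu\right)\phi+\psi^2\phi^* .
\end{equation}

\subsection{Reduction to Dipole Perturbations}

Write
$\phi=e^{i\theta}[\phi_0+\sum_{m\ge1}(u_me^{im\theta}-v_m^*e^{-im\theta})]$, and
let $A_j[u]$ denote the quadratic form of $A_j$. Then
\begin{align}
Q={}&A_1[\phi_0]+2\int f^2({\rm Re}\,\phi_0)^2\nonumber\\
&+\sum_{m\ge1}\left\{A_{m+1}[u_m]+A_{m-1}[v_m]
+\int f^2|u_m-v_m|^2\right\}.\label{Fourier}
\end{align}
Recall that $A_1\ge0$, so that $A_j>0$ for $j>1$. The first line is therefore
nonnegative and vanishes only for the phase mode $i\psi$. Each term with $m\ge2$
is positive definite. This reduction is well known (see, for example,
Ref.~\cite{Shch04}).

The remaining $m=1$ term, denoted $q(u,v)$, is the quadratic form of
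\begin{equation}
\LL=\begin{pmatrix}A_2+f^2&-f^2\\-f^2&A_0+f^2\end{pmatrix}.
\end{equation}
Its domain consists of the pairs with $u,v\in\Sigma$ and $u/r\in L^2$. Since $\LL$
is real, it suffices to study real pairs. Pairs that are even and odd in $z$
decouple, and the centered ones are exactly the odd ones.

Three explicit pairs will be needed:
\begin{equation}
U_1=\begin{pmatrix}f/r-f_r\\ f/r+f_r\end{pmatrix},\quad
U_2=zU_1+rf_z\begin{pmatrix}1\\-1\end{pmatrix},\quad
U_3=rzf\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}
They represent $-2\partial_x\psi$, $-2(z\partial_x-x\partial_z)\psi$ and
$2iyz\psi$, so they lie in the domain. Applying $\partial_x$ and
$z\partial_x-x\partial_z$ to the stationary GP equation gives
\begin{equation}
\LL U_1=rf\begin{pmatrix}1\\-1\end{pmatrix},\qquad
\LL U_2=(1-\lambda^2)\,rzf\begin{pmatrix}1\\-1\end{pmatrix}.\label{ids}
\end{equation}
Let $\sigma={\rm diag}(1,-1)$. The relation $A_1(rzf)=-zf/2r-zf_r-rf_z$ gives
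\begin{equation}
\LL U_3=\sigma U_2-2rf_z\begin{pmatrix}1\\1\end{pmatrix}.\label{id3}
\end{equation}

The negative off-diagonal entries imply a Perron-Frobenius property. For any real
$\Omega$, \emph{the lowest eigenvalue of $\LL-\Omega\sigma$ on odd pairs is
simple, and its eigenfunction can be chosen with $u,v>0$ for $r,z>0$}. To see
this, replace a lowest eigenfunction by $(|u|,|v|)$ on $z>0$. The quadratic form
does not increase, so the new pair is also an eigenfunction, and equality requires
$uv\ge0$. The strong maximum principle makes $|u|$ and $|v|$ strictly positive.
Thus both components have one fixed sign, and two such eigenfunctions cannot be
orthogonal.

\subsection{Sign of the Tilt Energy}

The argument adapts two devices from the theory of the planar Ginzburg-Landau
vortex: a rearrangement of the dipole amplitudes, and comparison with a symmetry
mode~\cite{Lieb94,Miro95}. Here the symmetry is broken by the trap, and no sign
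condition on the separate components of $U_1$ or $U_2$ is available. The
\emph{sums} of their components, however, are simply $2f/r$ and $2zf/r$. This
observation dictates the choice of normalization.

Set $s=v+u$ and $w=v-u$, which measure the phase and density perturbations. Then
\begin{equation}
q=\frac12A_0[s]+\frac12A_0[w]+\int f^2w^2
+\frac12\int\frac{(s-w)^2}{r^2}.\label{qsw}
\end{equation}
Let $\Lambda_+$ and $\Lambda_-$ be the infima of $q$ over even and odd pairs,
respectively, subject only to $\int s^2=1$. Their signs follow in three steps.

(a) \emph{The infima are attained.} A nonzero pair with $s=0$ has
\begin{equation}
q=\frac12A_1[w]+\int\left(f^2+\frac1{4r^2}\right)w^2>0 .\label{szero}
\end{equation}
Moreover, $q$ is bounded below by a positive multiple of the squared domain norm,
minus a multiple of $\int(u^2+v^2)$. Suppose a minimizing sequence were unbounded,
and divide each term by its domain norm. By compactness, a subsequence would have
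a nonzero weak limit with $s=0$ and $q\le0$, contrary to Eq.~(\ref{szero}). The
sequence is therefore bounded, and a weak limit is a minimizer. It satisfies
\begin{equation}
\LL\begin{pmatrix}u\\v\end{pmatrix}
=\Lambda_\pm\begin{pmatrix}s\\s\end{pmatrix}.\label{EL}
\end{equation}

(b) \emph{A minimizer has $s,w\ge0$ for $z>0$.} Replace $(s,w)$ by $(|s|,|w|)$ on
$z>0$ and extend with the original parity. The constraint and the first three
terms of Eq.~(\ref{qsw}) are unchanged, and the last term cannot increase.
Furthermore, $w$ is not identically zero. If it were, subtracting the two rows of
Eq.~(\ref{EL}) would give $2u/r^2=0$, and hence $s=0$.

(c) Take the scalar product of Eq.~(\ref{EL}) with $U_1$ in the even case and with
$U_2$ in the odd case. Equation~(\ref{ids}) yields the exact relations
\begin{equation}
\Lambda_+=-\frac{\int rfw}{2\int fs/r},\qquad
\Lambda_-=(\lambda^2-1)\,\frac{\int rzfw}{2\int zfs/r},\label{sign}
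\end{equation}
each evaluated with its own minimizer. By step (b), \emph{all four integrals are
strictly positive}. The consequences hold for every $\N$.

\begin{itemize}
\item In every nonrotating trap $\Lambda_+<0$, so some off-center perturbation
lowers the energy.

\item In a cigar $\Lambda_-<0$, so a centered perturbation also lowers the energy.

\item In a disk $\Lambda_->0$. Together with Eqs.~(\ref{Fourier}) and
(\ref{szero}), this shows that $Q\ge0$ on centered functions, with kernel spanned
by $i\psi$.

\item In a sphere $\Lambda_-=0$, so again $Q\ge0$ on centered functions. By the
Perron-Frobenius property, $U_2$ spans the odd kernel of $\LL$. The centered kernel
of $Q$ is thus spanned by $i\psi$ and the two rigid tilts.
\end{itemize}

The spherical case also fixes the shape of the cloud. The minimizer is then a
positive multiple of $U_2$, so the inequalities $w\ge0$ and $u>0$ read
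$0\le zf_r-rf_z<zf/r$ for $r,z>0$. The middle expression is not identically zero.
Let $\langle\cdots\rangle$ denote an average with weight $f^2/\N$. Integration by
parts gives $\int(x^2-z^2)f^2=\int rzf(zf_r-rf_z)$, and therefore
\begin{equation}
0<\Delta<\langle z^2\rangle,\qquad
\Delta\equiv\langle x^2\rangle-\langle z^2\rangle\qquad(\lambda=1).\label{Delta}
\end{equation}
A vortex always flattens a spherical condensate along its own axis.

\subsection{Nonlinear Stability}

For $\lambda>1$, let $\M$ be the circle of states $e^{i\gamma}\psi$. For
$\lambda=1$, let $\M$ also include all their spatial rotations. In both cases $\M$
is a compact manifold whose tangent space at $\psi$ is the centered kernel of $Q$.
Let $d$ be the distance from $\Psi$ to $\M$ in $\Sigma$. Below, $c$ and $C$ denote
positive constants.

On any closed complement of that kernel within the centered functions,
$Q[\phi]\ge c\|\phi\|^2$. Otherwise, there would be a sequence in the complement
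with $\|\phi_n\|=1$ and $Q[\phi_n]\to0$. Any weak limit would lie in the kernel and
so would vanish. Compactness would then force
$\int(\frac12|\nabla\phi_n|^2+V|\phi_n|^2)\to0$, a contradiction.

Now expand $K$ about the point of $\M$ nearest to $\Psi$. The difference is
orthogonal in $\Sigma$ to the tangent space. Hence there is $d_0>0$ such that
\begin{equation}
c\,d^2\le K[\Psi]-K[\psi]\le C\,d^2\label{coer}
\end{equation}
for every centered $\Psi$ with $d\le d_0$. Since $K$ is conserved and $d(t)$ is
continuous, every centered solution with small $d(0)$ satisfies
\begin{equation}
d(t)\le C\,d(0)\qquad\text{for all }t\qquad(\lambda\ge1).\label{stable}
\end{equation}
Any squeeze along the vortex, however weak or strong, therefore stabilizes its
direction.

\section{Odd Normal Modes in a Rotating Cigar-Shape Trap}

A dipole normal mode whose pattern precesses at the rate $\nu$ obeys the
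Bogoliubov equations $\LL U=\nu\sigma U$, with $U=(u,v)$. It is anomalous when
$\nu>0$ and $\int(|v|^2-|u|^2)>0$, because its positive-norm partner then has
azimuthal number $-1$ and frequency $\omega=-\nu$. Rotation about $\hat z$ replaces
$q$ by
\begin{equation}
q_\Omega=q+\Omega\int\left(|v|^2-|u|^2\right).
\end{equation}
Let $e(\Omega)$ be the lowest eigenvalue of the corresponding operator
$\LL-\Omega\sigma$ on odd pairs. It is a minimum of linear functions of $\Omega$,
so it is concave. For $\lambda<1$, Sec.~2.2 gives $e(0)<0$.

Equations~(\ref{ids}) and (\ref{id3}) combine to give
\begin{equation}
(\LL-\Omega\sigma)(U_2+\Omega U_3)
=(1-\lambda^2-\Omega^2)\,rzf\begin{pmatrix}1\\-1\end{pmatrix}
-2\Omega\,rf_z\begin{pmatrix}1\\1\end{pmatrix}.
\end{equation}
The first term on the right disappears at $\Omega_*=(1-\lambda^2)^{1/2}$. Take the
scalar product with the lowest odd eigenfunction $U$ at this rotation speed. Since
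$u,v>0$ and $f_z\le0$ for $z>0$,
\begin{equation}
e(\Omega_*)\int U\cdot(U_2+\Omega_*U_3)=-2\Omega_*\int rf_z\,(u+v)>0 .
\end{equation}
Thus $e(\Omega_*)$ cannot vanish for any $\N>0$. It is continuous in $\N$, and as
$\N\to0$ it tends to the harmonic-oscillator value
\begin{equation}
\min\{1+\lambda-\Omega_*,\ \lambda-1+\Omega_*\}>0 .
\end{equation}
It follows that $e(\Omega_*)>0$ at every interaction strength. This has several
consequences.

\begin{itemize}
\item Every odd dipole mode satisfies
$(\Omega_*-\nu)\int(|v|^2-|u|^2)=q_{\Omega_*}>0$. Its frequency is therefore real.

\item The concave function $e$ has exactly one zero $\Omega_t$ in $(0,\Omega_*)$.
The eigenfunction there is a normal mode with $\nu=\Omega_t$, and the preceding
inequality shows that it is anomalous. Rotation with $\Omega_t<\Omega\le\Omega_*$
gives all odd dipole perturbations positive energy.

\item In conventional units, every odd anomalous frequency obeys
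\begin{equation}
-\sqrt{\omega_\perp^2-\omega_z^2}<\omega<0 .\label{bound}
\end{equation}
The filament approximation predicts odd frequencies that grow like $\lambda^{-2}$
at fixed condensate radius~\cite{Svid00}. Equation~(\ref{bound}) shows that this
prediction must fail for sufficiently long cigars.
\end{itemize}

\section{Dynamics of the Vortex Axis}

Consider a slightly deformed, slowly rotating spherical trap,
\begin{equation}
V=\tfrac12|\vec x|^2+\tfrac12\epsilon\,\vec x\cdot B\vec x,\qquad
\vec\Omega=\epsilon\,\vec\eta .
\end{equation}
Here $B$ is a fixed real symmetric matrix, $\vec\eta$ is a fixed vector, and
$\epsilon>0$ is small. From now on $\psi$, $\mu$, $\N$, $K$, $\M$ and $d$ refer to
the undeformed sphere. The constants, and the allowed size of $\epsilon$, may
depend on $\N$, $B$ and $\vec\eta$, but not on time. The conserved functional is
\begin{equation}
K_\epsilon=K+\epsilon W,\qquad
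W[\Psi]=\tfrac12\int\vec x\cdot B\vec x\,|\Psi|^2-\vec\eta\cdot\vec L .
\end{equation}

\subsection{Euler Equation at Any Interaction Strength}

A related use of the torque law appears in Stringari's superfluid
gyroscope~\cite{Stri01}. Here the bound (\ref{coer}) turns that law into a closed
equation with a controlled error.

A state in $\M$ with axis $\vec n$ has $\vec L=\N\vec n$ and second moments
$\langle x^2\rangle\delta_{ij}-\Delta n_in_j$. The angular momentum, $W$ and the
torque are bounded quadratic forms on $\Sigma$, so replacing $\Psi$ by the nearest
point of $\M$ produces errors proportional to $d$. For $\vec\ell=\vec L/\N$ and
$d\le d_0$, it follows that $\vec\ell=\vec n+O(d)$ and
\begin{equation}
W={\rm const}+\N h(\vec\ell)+O(d),\qquad
h(\vec\ell)=-\tfrac12\Delta\,\vec\ell\cdot B\vec\ell
-\vec\eta\cdot\vec\ell .\label{W}
\end{equation}
In the same way, Eq.~(\ref{torque}) becomes the Euler equation
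\begin{equation}
\frac{d\vec\ell}{dt}
=\epsilon\,\vec\ell\times\left(\Delta\,B\vec\ell+\vec\eta\right)
+O(\epsilon d).\label{Euler}
\end{equation}

It remains to bound $d(t)$ for a centered solution with $d(0)\le\delta$, where
$\delta$ is small. As long as $d\le d_0$, conservation of $K_\epsilon$ and
Eq.~(\ref{coer}) give
\begin{equation}
c\,d(t)^2\le C\delta^2+\epsilon\,|W(t)-W(0)| .\label{balance}
\end{equation}
This inequality is used twice.

(a) Since $W$ is bounded for $d\le d_0$, one has $d\le C(\delta+\epsilon^{1/2})$.
For small $\delta$ and $\epsilon$ this is less than $d_0$, so by continuity it
holds for all time.

(b) The leading term of Eq.~(\ref{Euler}) is perpendicular to the gradient of $h$,
so $|dh/dt|\le C\epsilon d$. Let $D$ be the maximum of $d$ between times $0$ and
$t$. Equations~(\ref{W}) and (\ref{balance}) give
$cD^2\le C\delta^2+C\epsilon(1+\epsilon|t|)D$.

The error in Eq.~(\ref{Euler}) is therefore controlled, for all $t$, by
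\begin{equation}
d(t)\le C\left[\delta+\min\left(\epsilon^{1/2},\
\epsilon+\epsilon^2|t|\right)\right].\label{dist}
\end{equation}

\begin{itemize}
\item The condensate stays close to some rigidly rotated straight vortex forever,
however far the axis turns.

\item For $|t|\le t_0/\epsilon$, with any fixed $t_0$, Gronwall's inequality shows
that $\vec\ell$ follows the exact Euler trajectory to within $O(\delta+\epsilon)$.

\item The interactions enter only through the static quadrupole moment $\Delta$.
By Eq.~(\ref{Delta}), the sense of the precession in a nonrotating trap is the
same at every coupling.

\item The ideal gas has $\Delta=\frac12$. For a check at large $\N$, stationarity
under volume-preserving stretches gives
$\N\Delta=\int(|\partial_x\psi|^2-|\partial_z\psi|^2)$. Keeping only the
circulating flow, for a TF radius $R$ and core size $\xi$, gives the estimate
$\Delta\approx(5/2R^2)\ln(R/\xi)$. This agrees with the filament
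equation of Ref.~\cite{Svid00}. The estimate plays no part in the proofs.
\end{itemize}

\subsection{Steady Precession at Large Amplitude}

Let the trap be axisymmetric and at rest, so that
$\epsilon B={\rm diag}(0,0,\lambda^2-1)$ with $\epsilon=|\lambda^2-1|$, and
$\vec\eta=0$. Then $\ell_z$ and $h$ are exactly conserved, and step (b) improves to
$d(t)\le C(\delta+\epsilon)$ for all time. A vortex started at a fixed tilt angle
$0<\vartheta<\pi$ stays on its cone forever, to that accuracy. Its instantaneous
precession rate is
\begin{equation}
\nu=(1-\lambda^2)\,\Delta\cos\vartheta+O(\epsilon\delta+\epsilon^2).\label{rate}
\end{equation}
For $\vartheta\ne\pi/2$ and small $\delta$ and $\epsilon$, the axis therefore
returns close to its initial direction infinitely often. This holds in cigars as
well as disks.

There are also exactly rigid motions. Let $G(y)=\frac12(\sqrt{1+y^2}-1)$, and
minimize
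\begin{equation}
K_\epsilon[\Psi]+G(y),\qquad y=L_z-\N\cos\vartheta ,\label{pen}
\end{equation}
over centered $\Psi$ with $d\le d_0$. This set is weakly compact because $\M$ is
compact. The function $G$ is a supremum of affine functions with slopes in
$[-\frac12,\frac12]$. For $|\nu|\le\frac12$, the functional $K_\epsilon-\nu L_z$ is
weakly lower semicontinuous, because
$|L_z|\le\frac12\int(|\nabla\Psi|^2+r^2|\Psi|^2)$. The same is then true of
Eq.~(\ref{pen}), and a minimizer $\Phi$ exists.

Compare $\Phi$ with a point of $\M$ at angle $\vartheta$.
Equations~(\ref{coer}) and (\ref{W}) give $c\,d^2+G(y)\le C\epsilon(d+|y|)$. Since
$y$ is bounded, $G(y)\ge cy^2$, and hence $d+|y|\le C\epsilon$. For small
$\epsilon$ the minimizer is interior. It is thus a critical point of
$K_\epsilon-\nu L_z$, with $\nu=-G'(y)$, among centered functions and, by inversion
symmetry, among all functions. Consequently
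\begin{equation}
\Psi=e^{-i\mu t}\,\Phi(r,\theta-\nu t,z)
\end{equation}
is an \emph{exact} solution of the GP equation. It lies within $O(\epsilon)$ of a
straight vortex tilted by $\vartheta$, and Eq.~(\ref{rate}) gives
$\nu=(1-\lambda^2)\Delta\cos\vartheta+O(\epsilon^2)$.

\subsection{Instability of the Intermediate Axis}

Finally, take $B={\rm diag}(b_x,b_y,b_z)$ and $\vec\eta=\eta\hat z$, and define
\begin{equation}
\eta_x=\Delta\,(b_x-b_z),\qquad \eta_y=\Delta\,(b_y-b_z).
\end{equation}
Near $\hat z$, the energy of the top is
$h(\hat z)+\frac12[(\eta-\eta_x)n_x^2+(\eta-\eta_y)n_y^2]$ to second order. The
following steps transfer its stability properties to an exact stationary vortex.

(a) \emph{Stationary state.} On centered functions even in $z$, the kernel of $Q$
is spanned by $i\psi$. Equation~(\ref{coer}) therefore holds there with $\M$
replaced by the circle $e^{i\gamma}\psi$. Minimize $K_\epsilon$ near this circle,
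as in Sec.~4.2 but without $G$. With a suitable phase, the result is a stationary
vortex $\Phi=\psi+O(\epsilon)$. Its linearized operator satisfies
$\HH_\epsilon=\HH+O(\epsilon)$ as a map from $\Sigma$ to its dual $\Sigma^*$. It
commutes with inversion and with $z\to-z$.

(b) \emph{Rigid tilts.} For a horizontal vector $\vec k$, let
$\zeta_k=-i\,\vec k\cdot\hat L\,\Phi$. Apply this infinitesimal rotation to the
stationary equation. Only the term $\epsilon W$ fails to be invariant, so
$\HH_\epsilon\zeta_k=O(\epsilon)$ in $\Sigma^*$. Next, differentiate $K_\epsilon$
twice along the rotation. Only $\epsilon W$ varies, and its second derivative is a
bounded quadratic form in $\Phi$, which can be evaluated at $\psi$ with error
$O(\epsilon)$. Thus
\begin{equation}
(\zeta_k,\HH_\epsilon\zeta_k)
=\frac{\epsilon\N}2\left[(\eta-\eta_y)k_x^2+(\eta-\eta_x)k_y^2\right]
+O(\epsilon^2k^2).\label{stiff}
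\end{equation}
The commutator $[\hat L_x,\hat L_y]=i\hat L_z$ gives
$(\zeta_{\hat x},i\zeta_{\hat y})=-\frac12\N+O(\epsilon)$.

Let $Y$ be the space of centered functions, odd in $z$, that are orthogonal under
$(\cdot,\cdot)$ to the two rigid tilts of $\psi$. By Sec.~2.3,
$(\chi,\HH_\epsilon\chi)\ge c\|\chi\|^2$ on $Y$ for small $\epsilon$. The $\zeta_k$
converge to the tilts of $\psi$ in $\Sigma^*$. Hence every centered function odd in
$z$ is uniquely of the form $\phi=\zeta_k+\chi$ with $\chi\in Y$.

(c) \emph{Growing mode.} A perturbation $e^{\epsilon\kappa t}\phi$ with real
$\kappa$ solves the linearized GP equation if
$(\HH_\epsilon-i\epsilon\kappa)\phi=0$. Restrict $\kappa$ to a bounded interval and
test this equation first against $Y$. Since $(\chi,i\chi)=0$, the Lax-Milgram lemma
determines $\chi=O(\epsilon k)$, linearly in $\vec k$ and continuously in $\kappa$.
Testing against $\zeta_{\hat x}$ and $\zeta_{\hat y}$ then leaves the real system
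\begin{equation}
\left[\begin{pmatrix}\eta-\eta_y&\kappa\\-\kappa&\eta-\eta_x\end{pmatrix}
+O(\epsilon)\right]\begin{pmatrix}k_x\\k_y\end{pmatrix}=0 .
\end{equation}
Its determinant is $\kappa^2+(\eta-\eta_x)(\eta-\eta_y)+O(\epsilon)$. If $\eta$
lies strictly between $\eta_x$ and $\eta_y$, the determinant changes sign at a
positive $\kappa$. There is then an exact growing mode, with rate
\begin{equation}
\Gamma=\sqrt{(\Omega-\Omega_x)(\Omega_y-\Omega)}+O(\epsilon^2),\qquad
\Omega_j=\epsilon\eta_j=\Delta\,(\omega_j^2-\omega_z^2).\label{growth}
\end{equation}

(d) \emph{Nonlinear instability.} Henry's theorem~\cite{Henr81} states that the
origin is unstable under iteration of a map $x\mapsto Jx+O(\|x\|^2)$ of a Banach
space, provided the bounded linear operator $J$ has spectral radius greater than
one. The GP flow over unit time is a smooth map of $\Sigma$, by the contraction
argument that constructs it for the cubic nonlinearity. Follow this flow by the
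change of phase that makes $\int\Phi^*\Psi$ positive. The combined map fixes
$\Phi$. Its derivative has the eigenvalue $e^\Gamma>1$, because the growing mode is
odd in $z$ and has no overlap with $\Phi$. With this phase convention, the distance
to $\Phi$ is comparable to the distance to the circle $e^{i\gamma}\Phi$. Hence
some arbitrarily small perturbations leave a fixed neighborhood of that circle.

For every interaction strength and all sufficiently small $\epsilon$, the
conclusions are as follows.

\begin{itemize}
\item If $\eta$ lies strictly between $\eta_x$ and $\eta_y$, the vortex is linearly
and nonlinearly unstable, with no dissipation needed. Because $\Delta>0$, this
includes every nonrotating trap in which $\omega_z$ lies strictly between
$\omega_x$ and $\omega_y$.

\item If $\eta>\max(\eta_x,\eta_y)$, step (b) gives
\[
(\phi,\HH_\epsilon\phi)\ge c\epsilon k^2-C\epsilon k\|\chi\|+c\|\chi\|^2 ,
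\]
which is positive definite. On centered functions even in $z$, the form remains
coercive transverse to its exact null vector $i\Phi$. The argument of Sec.~2.3 then
proves nonlinear stability, up to a phase, against centered perturbations.

\item In particular, a centered vortex along the axis of strictly tightest
confinement needs no rotation. Along either of the other axes, rotation faster than
$\max(\Omega_x,\Omega_y)$ stabilizes it against tilting.
\end{itemize}

\end{document}
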